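\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Quartics with a canonical moving singularity]{A short classification of plane quartics \\ with a canonical moving singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of a theorem of Hilario and St\"ohr, which lists the regular non-hyperelliptic geometrically rational curves of genus three on which some non-smooth point is a canonical divisor. The proof works with the equation of the canonical quartic and consists mainly of two applications of the Jacobian criterion. The two families in the theorem arise from a single normal form, which also yields their isomorphisms and the residue fields of the non-smooth point.
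\end{abstract}

\maketitle

\section{Introduction}

In positive characteristic, every fibre of a dominant morphism between smooth varieties may be singular. The generic fibre is then regular without being smooth, and one says that the fibration has a moving singularity. For curves of arithmetic genus one this is the quasi-elliptic case of Bombieri and Mumford \cite{BM76}.

This note concerns arithmetic genus three, and a moving singularity that is a canonical divisor on the generic fibre. We give a new proof of the following result of Hilario and St\"ohr \cite[Theorem~1.1]{HiSt23}.

\begin{thm}[see Theorem~\ref{thm:normal} and Corollary~\ref{cor:iota}]\label{thm:main}
Let $K$ be a field and let $C$ be a proper curve over $K$ with $h^1(C,\OO_C)=3$, which is regular, geometrically integral, geometrically rational and non-hyperelliptic. Suppose that some non-smooth point $\pp$ of $C$ is a canonical divisor. Then $K$ has characteristic two, and $C$ is isomorphic to a quartic in $\PP^2_K$ of one of the following types.
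\begin{enumerate}[\upshape (i)]
\item\label{type1} $y^4+az^4+xz^3+bx^2z^2+cx^4=0$, \\
with $a,b,c\in K$ and $c\notin K^2$.
\item\label{type2} $y^4+az^4+bx^2y^2+cx^2z^2+bx^3z+dx^4=0$, \\
with $a,b,c,d\in K$, $a\notin K^2$ and $b\neq0$. Here $\iota=ab^2+c^2+1$ depends only on the $K$-isomorphism class of $C$.
\end{enumerate}
Conversely, in characteristic two every such quartic satisfies all the above hypotheses.
\end{thm}

A more detailed version \cite[Theorem~4.3]{HiSt23} distinguishes the two types by the residue fields of the images of $\pp$ in the normalized Frobenius pullbacks $C_1,C_2,C_3$ of $C$. We recover this as well (see Proposition~\ref{prop:residue}).

The original proof ascends the tower of function fields of these pullbacks. It starts from a theorem of \cite{HiSt22}, by which the image of $\pp$ in $C_3$ is rational. It then adjoins generators taken from Riemann--Roch spaces, passes through Queen's normal forms \cite{Queen71} for the quasi-elliptic curve $C_1$, and computes singularity degrees with the algorithm of Bedoya and St\"ohr \cite{BedSt87}. The two types are treated separately. We know of no other proof; the recent work of Hilario and Posva on models of these curves quotes the result from there \cite[Theorem~2.2.1]{HiPo26}. The same method is applied to further classes of quartics in \cite{HiSt24,HiSt25}. In characteristic three, Borelli, Moreira and Salom\~ao \cite{BMS25} have classified geometrically elliptic quartics by a different method, based on inseparable descent in the projective plane.

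Our proof begins with the quartic, on which $\pp$ is a line section of degree four. A form over $K$ of smaller degree that vanishes at $\pp$ must therefore vanish on the whole line. We use this observation twice. Applied to the partial derivatives of the quartic, it shows that the characteristic is two and that the equation over $\ov K$ reads $G(y,z)^2=x^2Q(x,y,z)$, with $G$ and $Q$ quadratic. Such a curve is a projection of the intersection of the quadrics $w^2=Q$ and $xw=G$, which is rational only if it is singular. Applied to the Jacobian matrix of these quadrics, the observation removes two more coefficients, and what remains is the normal form.

The passage to two quadrics is borrowed from classical geometry: it is the analogue for curves of C.~Segre's description of quartic surfaces with a double conic (see \cite[Section~8.6]{Dol12}). None of the results cited above enters the proof. We use only textbook facts on curves, namely the Jacobian criterion, Riemann--Roch, adjunction, and the behaviour of the arithmetic genus under normalization (see \cite{Liu02}).

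Section~\ref{sec:line} contains the two Jacobian computations. In Section~\ref{sec:normal} we deduce Theorem~\ref{thm:main}, and in Section~\ref{sec:residue} we add the residue fields.

\section{A non-smooth point that is a line section}\label{sec:line}

Let $C\subset\PP^2_K$ be a regular geometrically integral quartic with equation $f(x,y,z)=0$. Throughout this section we suppose that the divisor cut out on $C$ by the line $x=0$ is a single closed point $\pp$, with multiplicity one, and that $C$ is not smooth at $\pp$. The first condition says that the binary quartic
\[ g(y,z):=f(0,y,z) \]
is irreducible over $K$. In particular its coefficient of $y^4$ is non-zero, and we scale $f$ to make it $1$. Irreducibility also implies that
\begin{equation}\label{eq:key}
\text{\emph{a form in $K[y,z]$ of degree $<4$ that vanishes at a root of $g$ is zero.}}
\end{equation}
Here roots are taken in $\PP^1(\ov K)$, where $\ov K$ is an algebraic closure of $K$.

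\begin{prop}\label{prop:shape}
The field $K$ has characteristic two, and
\[ f=g+x^2(q+x\ell+dx^2), \]
where
\[ g=y^4+\beta y^2z^2+az^4,\qquad q=by^2+eyz+cz^2,\qquad \ell=uy+vz, \]
all coefficients lie in $K$, and $(e,u,v)\neq(0,0,0)$. Moreover, $C$ is smooth away from $\pp$.
\end{prop}

\begin{proof}
By the Jacobian criterion the cubics $f_x,f_y,f_z$ vanish at $\pp$, so by \eqref{eq:key} their restrictions to the line $x=0$ are zero. This means that $f$ has no terms of degree one in $x$, and that $g_y=g_z=0$. Euler's identity $4g=yg_y+zg_z$ now forces the characteristic to be two, and $g_y=g_z=0$ says that all exponents in $g$ are even. Thus $f$ has the stated shape. If $e=u=v=0$ then $f$ is a square over $\ov K$, contrary to geometric integrality.

The complement of $\pp$ lies in the chart $x=1$, where
\[ f_y=ez+u,\qquad f_z=ey+v. \]
If $e=0$ these have no common zero. If $e\neq0$ their only common zero is a $K$-rational point of the plane, with maximal ideal $\mathfrak m$, say. This point does not lie on $C$, for otherwise $f\in\mathfrak m^2$ and $C$ would not be regular.
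\end{proof}

\begin{prop}\label{prop:genus}
The curve $C$ is geometrically rational if and only if $\beta=e=0$.
\end{prop}

\begin{proof}
Put $G=y^2+\beta^{1/2}yz+a^{1/2}z^2$, so that $G^2=g$, and define $D\subset\PP^3_{\ov K}$ by
\[ w^2=q+x\ell+dx^2,\qquad xw=G. \]
Eliminating $w=G/x$ identifies $D\cap\{x\neq0\}$ with $(C\setminus\{\pp\})\otimes_K\ov K$, which is integral and, by Proposition~\ref{prop:shape}, smooth. The remaining points of $D$ are the points $(0:y:z:w)$ such that $(y:z)$ is a root of $g$ and $w^2=q(y,z)$; there is one for each root. Hence $D$ is a one-dimensional complete intersection of two quadrics. As such it has arithmetic genus one and no isolated or embedded points. It is therefore integral and birational to $C\otimes_K\ov K$, and it is rational if and only if it has a singular point.

At a point $(0:y:z:w)$ of $D$, the Jacobian matrix with respect to $x,y,z,w$ is
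\[
\begin{pmatrix}
\ell & ez & ey & 0\\
w & \beta^{1/2}z & \beta^{1/2}y & 0
\end{pmatrix}.
\]
Since $(y,z)\neq(0,0)$, its rank is less than two exactly when $\beta^{1/2}\ell+ew=0$. Squaring, we see that $D$ is singular if and only if the quadratic form
\[ \beta\ell^2+e^2q\in K[y,z] \]
vanishes at a root of $g$. By \eqref{eq:key} this happens if and only if the form is zero. That is clearly so when $\beta=e=0$. Conversely, if the form is zero then so is its coefficient $e^3$ of $yz$. Hence $e=0$, so $\ell\neq0$ by Proposition~\ref{prop:shape}, and $\beta\ell^2=0$ gives $\beta=0$.
\end{proof}

\section{A common normal form for the two families}\label{sec:normal}

We now return to abstract curves. As in \cite{HiSt23}, a curve of genus at least two is \emph{hyperelliptic} if its function field has degree two over a subfield of genus zero. The canonical embedding of a non-hyperelliptic curve of genus three works for regular curves just as for smooth ones; for completeness we include the standard argument as Lemma~\ref{lem:canonical}.

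\begin{thm}\label{thm:normal}
A curve $C$ over $K$ satisfies the hypotheses of Theorem~\ref{thm:main} if and only if $K$ has characteristic two and $C$ is isomorphic to a plane quartic
\begin{equation}\label{eq:normal}
y^4+az^4+bx^2y^2+cx^2z^2+vx^3z+dx^4=0,
\end{equation}
where $a,b,c,d,v\in K$, $a\notin K^2$ and $v\neq0$. The only non-smooth point of this quartic is its intersection with the line $x=0$.
\end{thm}

\begin{proof}
Let $C$ satisfy the hypotheses. By Lemma~\ref{lem:canonical} it is a plane quartic on which $\pp$ is a line section, and we may take the line to be $x=0$. By Propositions~\ref{prop:shape} and~\ref{prop:genus}, the characteristic is two and
\[ f=y^4+az^4+x^2(by^2+cz^2)+x^3\ell+dx^4,\qquad \ell\neq0. \]
Linear changes of $y,z$ preserve the spaces $Ky^4+Kz^4$ and $Ky^2+Kz^2$. We make such a change so that $\ell$ becomes $z$, and divide by the new coefficient of $y^4$, which is non-zero as $g$ is irreducible. This gives \eqref{eq:normal} with $v\neq0$. The irreducibility of $g$ also gives $a\notin K^2$.

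Conversely, let $f$ be the left-hand side of \eqref{eq:normal} and let $C$ be the curve $f=0$. Since $(f_x,f_y,f_z)=(vx^2z,0,vx^3)$, the non-smooth points of $C$ are precisely its points on the line $x=0$. They are finite in number, so $f$ has no multiple factor over $\ov K$. The element $a$ remains a non-square in the separable closure of $K$. Over that field $y^4+az^4$ is therefore irreducible, and hence so is $f$. Thus $C$ is geometrically reduced and geometrically irreducible.

The line $x=0$ cuts out the reduced point $\pp=\operatorname{Spec}K(a^{1/4})$. So the maximal ideal of $\OO_{C,\pp}$ is generated by $x/z$, and $C$ is regular at its only non-smooth point. Being a plane quartic, $C$ has arithmetic genus three. By Lemma~\ref{lem:canonical} it is non-hyperelliptic and $\pp$ is a canonical divisor, and by Proposition~\ref{prop:genus} it is geometrically rational.
\end{proof}

Here is the standard fact that we have used.

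\begin{lem}\label{lem:canonical}
A regular proper geometrically integral curve $C$ of arithmetic genus three is non-hyperelliptic if and only if it is isomorphic to a plane quartic. On such a quartic the effective canonical divisors are the line sections, and every isomorphism between two such quartics is induced by a projective transformation.
\end{lem}

\begin{proof}
On a plane quartic adjunction gives $\omega_C\cong\OO_C(1)$, and as $h^0(\omega_C)=3$ the global sections are the linear forms. So the embedding is the canonical map, which proves the last two assertions.

In general, since $C$ is regular, the canonical map is a morphism $\varphi$ onto a geometrically integral plane curve $Y$, with $\deg Y\geq2$ and $\deg\varphi\cdot\deg Y\leq4$. If $\deg\varphi>1$ then $\varphi$ is a double cover of a conic, and $C$ is hyperelliptic. If $\deg\varphi=1$ then $\varphi$ is the normalization of $Y$, and
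\[ 3+h^0(\varphi_*\OO_C/\OO_Y)=h^1(\OO_Y)=\tfrac12(\deg Y-1)(\deg Y-2)\leq3, \]
so $\varphi$ is an isomorphism onto a quartic.

Finally, suppose that $\pi:C\to X$ has degree two, where $X$ is regular of genus zero. Then $\pi^*\omega_X^{-1}$ has degree four and three independent sections coming from $X$, so it is isomorphic to $\omega_C$ by Riemann--Roch. Hence $\varphi$ factors through $\pi$ and is not an embedding.
\end{proof}

The two types in Theorem~\ref{thm:main} are obtained from \eqref{eq:normal} by rescaling $z$. This gives $v$ any prescribed non-zero value, while $b$ is unchanged and $a$ remains a non-square. If $b\neq0$ we take $v=b$, which is type~\ref{type2}. If $b=0$ we take $v=1$ and interchange $x$ and $z$, obtaining
\[ y^4+dz^4+xz^3+cx^2z^2+ax^4=0,\qquad a\notin K^2, \]
which is type~\ref{type1} with $(d,c,a)$ in the role of $(a,b,c)$. Every equation of either type arises in this way. It remains to prove that $\iota$ is an invariant, and for this we compare two normal forms (cf.\ \cite[Propositions~3.5 and~4.5]{HiSt23}).

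\begin{prop}\label{prop:iso}
Let $C$ and $C'$ be quartics $f=0$ and $f'=0$ as in Theorem~\ref{thm:normal}, with coefficients $a,b,c,d,v$ and $a',b',c',d',v'$. In the chart $x=1$, the $K$-isomorphisms $C'\to C$ are the maps
\[ (y,z)\mapsto(\eps y+\gamma z+\tau,\ \lambda z+\mu), \]
where $\eps,\lambda\in K^*$ and $\gamma,\tau,\mu\in K$ satisfy
\begin{gather*}
\eps^4a'=\lambda^4a+\gamma^4,\qquad \eps^2b'=b,\qquad \eps^4c'=\lambda^2c+\gamma^2b,\\
\eps^4v'=\lambda v,\qquad \eps^4d'=f(1,\tau,\mu).
\end{gather*}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:canonical}, the isomorphisms are the projective transformations that pull $f$ back to a constant multiple of $f'$. Such a transformation matches the two non-smooth points, so it preserves the line $x=0$ that cuts them out. It is therefore an affine map
\[ (y,z)\mapsto(\eps y+\gamma z+\tau,\ \rho y+\lambda z+\mu). \]
After this substitution the coefficient of the monomial $y$ in $f(1,y,z)$ is $v\rho$, whence $\rho=0$. The coefficient of $y^4$ shows that the constant multiple is $\eps^4f'$, and the other coefficients give the five relations.
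\end{proof}

\begin{cor}\label{cor:iota}
No curve is of both types~\ref{type1} and~\ref{type2}. Isomorphic curves of type~\ref{type2} have the same value of $\iota=ab^2+c^2+1$.
\end{cor}

\begin{proof}
The relation $\eps^2b'=b$ gives the first assertion. If $v=b$ and $v'=b'$ then $\lambda b=\eps^4b'=\eps^2b$, so $\lambda=\eps^2$ and
\[ \eps^8(a'b'^2+c'^2)=(\lambda^4a+\gamma^4)b^2+\lambda^4c^2+\gamma^4b^2=\eps^8(ab^2+c^2). \qedhere \]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Residue fields in the Frobenius pullbacks}\label{sec:residue}

Let $C$ be the quartic \eqref{eq:normal}. Setting $x=1$, we write its function field as $F=K(y,z)$. The normalized Frobenius pullback $C_n$ is the regular model of
\[ F_n=K\cdot F^{2^n}=K(y^{2^n},z^{2^n}), \]
and we denote by $\pp_n\in C_n$ the image of $\pp$. As $F|K$ is separably generated, the finite morphism $C\to C_n$ is purely inseparable of degree $2^n$. So the ramification index $r_n$ of $\pp$ over $\pp_n$ satisfies
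\begin{equation}\label{eq:ram}
r_n\cdot[\kappa(\pp):\kappa(\pp_n)]=2^n.
\end{equation}
With the change of notation for type~\ref{type1} made in Section~\ref{sec:normal}, the next result gives the remaining assertions of \cite[Theorem~4.3]{HiSt23}.

\begin{prop}\label{prop:residue}
The point $\pp$ lies at $(0:a^{1/4}:1)$, and we have $\kappa(\pp)=K(a^{1/4})$, $\kappa(\pp_1)=K(a^{1/2})$ and $\kappa(\pp_3)=K$. The field $\kappa(\pp_2)$ is $K$ if $b=0$, and $K(a^{1/2})$ if $b\neq0$.
\end{prop}

\begin{proof}
The proof of Theorem~\ref{thm:normal} gives the assertions on $\pp$. It also shows that the function $z$ has a simple pole at $\pp$, where $y/z$ takes the value $a^{1/4}$. The equation of $C$ provides two expressions for one function,
\[ s:=by^2+vz=y^4+az^4+cz^2+d. \]
Solving for $vz$ we find $z\in F_1$. Thus $r_1=1$, and $\pp_1$ has degree two by \eqref{eq:ram}. Its residue field contains the value $a^{1/2}$ of $y^2/z^2$, so it is $K(a^{1/2})$. From $z\in F_1$ we also get $z^2\in F_2$, hence $s\in F_2$, and then $z^4,s^2\in F_3$.

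If $b=0$ then $z=s/v\in F_2$. So $r_2=1$, and by \eqref{eq:ram} the point $\pp_2$ is rational, as is its image $\pp_3$.

If $b\neq0$ then $s/z^2\in F_2$ takes the value $ba^{1/2}$, so $\kappa(\pp_2)=K(a^{1/2})$. To treat $\pp_3$ we may assume that $v=b$. Then $F_3$ contains
\[ t:=b^{-2}s^2+az^4+d=s+(c+1)z^2. \]
The value of $t/z^2$ at $\pp$ is $ba^{1/2}+c+1=\iota^{1/2}$, which is non-zero since $a^{1/2}\notin K$. So $t$ has a double pole at $\pp$. Hence $r_3\leq2$, and \eqref{eq:ram} shows that $\pp_3$ is rational.
\end{proof}

\end{document}
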